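\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem*{con}{Conventions}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Sur}{Sur}
\DeclareMathOperator{\Sym}{Sym}

\newcommand\CC{\mathbb{C}}
\newcommand\PP{\mathbb{P}}
\newcommand\OO{\mathcal{O}}

\title{Intermediate hyperbolicity and finiteness by iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Etesse, Javanpeykar and Rousseau proved that a pseudo-$p$-algebraically bounded complex projective variety has finitely many birational automorphisms and receives finitely many surjective morphisms from any given projective variety. We obtain both statements from one short argument, which consists in iterating a one-parameter family of maps. The Miyaoka--Mori uniruledness criterion takes the place of the theorems of Hwang--Kebekus--Peternell, Koll\'ar--Matsusaka and Hanamura, and of the minimal model program.
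\end{abstract}

\maketitle

\thispagestyle{empty}

\section*{Introduction}

The subject of this paper is the finiteness of sets of maps onto a hyperbolic variety. According to Lang's conjectures \cite{Lang}, a projective variety which is hyperbolic outside a proper closed subset should be of general type, and should therefore satisfy the finiteness theorem of Kobayashi--Ochiai \cite{KO}. Etesse, Javanpeykar and Rousseau \cite{EJR} introduced intermediate notions of hyperbolicity, in which the test curves are replaced by $p$-dimensional varieties. They proved a positivity criterion and a finiteness theorem for these notions. Our purpose is to simplify the proof of the finiteness theorem. We also include the criterion, so that both main results of \cite{EJR} are proved here.

\subsection{Intermediate hyperbolicity and boundedness}
We begin with the definitions of \cite{EJR}. Call a rational map $Y\dashrightarrow X$ \emph{non-degenerate} if its generic rank is $\min(\dim X,\dim Y)$.

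\begin{definition}[Hyperbolicity and boundedness modulo $\Delta$]
Fix a projective variety $X$, a closed subset $\Delta\subset X$ and an integer $p\geq 1$. A \emph{test map} is a non-degenerate rational map $f\colon Y\dashrightarrow X$ with $f(Y)\not\subset\Delta$, where $Y$ is smooth and projective of dimension $p$.
\begin{enumerate}
\item $X$ is \emph{$p$-algebraically hyperbolic modulo $\Delta$} if each ample $L$ on $X$ admits a constant $\alpha$ such that $f^*L\cdot K_Y^{p-1}\leq \alpha K_Y^p$ for all $Y$ with $K_Y$ ample and all test maps $f\colon Y\dashrightarrow X$.
\item $X$ is \emph{$p$-algebraically bounded modulo $\Delta$} if, once $Y$ and ample line bundles $L$ on $X$ and $A$ on $Y$ are fixed, $f^*L\cdot A^{p-1}$ is bounded on the set of test maps $f\colon Y\dashrightarrow X$.
\end{enumerate}
The prefix \emph{pseudo} means that the property holds modulo some $\Delta\neq X$.
\end{definition}

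Let $\mathcal E$ be a non-zero vector bundle on $X$, and let $\pi\colon\PP(\mathcal E^\vee)\to X$ be the bundle of lines in $\mathcal E^\vee$. One calls $\mathcal E$ \emph{ample modulo $\Delta$} if, for each ample $A$ on $\PP(\mathcal E^\vee)$, some $\OO(m)\otimes A^{-1}$ with $m\geq1$ has no base point outside $\pi^{-1}(\Delta)$. The positivity criterion is the following.

\begin{theorem}[Etesse--Javanpeykar--Rousseau]\label{thm:1}
Let $X$ be smooth and projective, and let $1\leq p\leq\dim X$. For any closed subset $\Delta\subsetneq X$, the ampleness of $\bigwedge^p\Omega^1_X$ modulo $\Delta$ implies the $p$-algebraic hyperbolicity of $X$ modulo $\Delta$.
\end{theorem}

The original proof is already elementary. Ours is a condensed form of it, with no new idea.

\subsection{The finiteness theorem}
Write $\Bir(X)$ for the group of birational self-maps of $X$, and $\Sur(Y,X)$ for the set of surjective morphisms $Y\to X$.

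\begin{theorem}[Etesse--Javanpeykar--Rousseau]\label{thm:2}
Let $X$ be a projective variety over an algebraically closed field $k$ of characteristic zero, and let $p\geq1$. Assume that
\begin{enumerate}
\item[(i)] $k$ is uncountable and $X$ is pseudo-$p$-algebraically bounded, or
\item[(ii)] $X$ is pseudo-$p$-algebraically hyperbolic.
\end{enumerate}
Then $\Bir(X)$ is finite, and so is $\Sur(Y,X)$ for each projective variety $Y$.
\end{theorem}

Case (i) with $k=\CC$ is \cite[Theorem~0.8]{EJR}, and the remaining cases cover the variants in \cite[\S4.3]{EJR}. Both $X$ and $Y$ may be singular.

The proof in \cite{EJR} bounds Hilbert polynomials by the theorem of Koll\'ar--Matsusaka \cite{KM}, and then reduces to automorphism groups in two different ways. For surjective morphisms it uses the structure theorem of Hwang--Kebekus--Peternell \cite{HKP}, which rests on Miyaoka's generic semipositivity theorem, the Mehta--Ramanathan theorem and a positivity theorem for finite covers. For birational maps it uses Hanamura's group scheme \cite{Hanamura}, extended to the models that Prokhorov--Shramov \cite{PS} obtain from the minimal model program. The earlier work of Javanpeykar--Xie \cite{JX} on the case $p=1$ also depends on \cite{HKP} and \cite{PS}.

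We use none of these results, and no algebraic group appears. Besides resolution of singularities and standard facts, such as the existence of the scheme of morphisms from a curve, we need only the Miyaoka--Mori criterion (Theorem~\ref{thm:MM}). That criterion is already an ingredient of Miyaoka's semipositivity theorem.

Let us describe the argument over $\CC$. If finiteness fails, there is a non-constant family of dominant maps $f_t\colon Y\dashrightarrow X$, parametrized by a pointed projective curve $(T,o)$, with $\dim Y=\dim X$. Near a point where $f_o$ is \'etale, put $\varphi_t=f_o^{-1}\circ f_t$ and consider the pairwise distinct germs
\[
F_m(t,y)=f_o(\varphi_t^m(y)),\qquad m\geq1.
\]
They all equal $f_o$ at $t=o$, and boundedness allows only finitely many rational maps $T\times Y\dashrightarrow X$ with this property. So we have a contradiction once the $F_m$ are known to be rational. If $f_o$ is birational, they obviously are. If the $f_t$ are morphisms, we show that $\varphi_s$ and $\varphi_t$ commute, whence
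\[
F_1(s,\varphi_t^m(y))=F_m(t,\varphi_s(y)).
\]
The left side is rational in $s$, and by induction the right side is rational in $t$. It follows that both sides are rational, and setting $s=t$ gives $F_{m+1}$.

Several steps have precedents. As far as we know, the use of the Miyaoka--Mori criterion on the curves $t\mapsto f_t(y)$ goes back to the work of Horst \cite{Horst90} and Noguchi \cite{Noguchi} on Kobayashi hyperbolic targets. Horst \cite{Horst87} also showed that compact families of finite maps onto a manifold of non-negative Kodaira dimension come from automorphisms of a cover (see \cite[Proposition~2.5]{HP}). The closest arguments to ours are those of Hwang--Peternell \cite[Propositions~3.1 and~3.2]{HP}. They use the Jacobian to trivialize the tangent bundle along the orbits of a torus, as we do along curves in Lemma~\ref{lem:etale}, and they deduce the local structure of a space of maps, as we do in Lemma~\ref{lem:commute}. Our iteration is modelled on the use of multiplication by $m$ on an abelian variety in \cite[Lemma~4.3]{EJR}. What we have not found elsewhere is the use of commutation to iterate the family itself, without constructing a group or a cover.

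\subsection{Outline of paper}
Section~\ref{section:bounded} extracts from the hypotheses of Theorem~\ref{thm:2} the one boundedness property that we need. Section~\ref{section:positivity}, which is independent of the rest, proves Theorem~\ref{thm:1}. Section~\ref{section:finiteness} carries out the iteration and proves Theorem~\ref{thm:2}.

\begin{con}
The field $k$ is algebraically closed of characteristic zero, and varieties are integral. A rational map $f$ from a smooth variety to a projective one is regular outside a subset of codimension at least two, so line bundles and their sections can be pulled back by $f$. We write $L\leq M$ if $M\otimes L^{-1}$ has a non-zero section. Pull-back by a dominant map preserves this relation.

We use the following facts on the scheme $\underline{\Hom}(C,X)$ of morphisms from a smooth projective curve to a projective variety over a field \cite[\S II.1]{Kollar}. The morphisms of bounded degree form a subscheme of finite type. If $g(C)$ lies in the smooth locus $X_{\rm reg}$, the tangent space at $g$ is $\mathrm H^0(C,g^*T_X)$. If the value at a rational point $o$ is prescribed, it is $\mathrm H^0(C,g^*T_X(-o))$.
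\end{con}

\section{Boundedness of dominant rational maps}\label{section:bounded}

In this section we restate boundedness in a form which involves neither $p$ nor $\Delta$, and use it to produce families of maps.

\begin{definition}[Dominant boundedness]
A projective variety $X$ is \emph{dominantly bounded} if, for every line bundle $L$ on $X$ and every smooth projective variety $Y$, there is a line bundle $M$ on $Y$ such that $f^*L\leq M$ for all dominant $f\colon Y\dashrightarrow X$.
\end{definition}

The slicing in the next proof follows \cite[Propositions~2.2 and~2.3]{EJR}.

\begin{proposition}\label{prop:bounded}
Under either hypothesis of Theorem~\ref{thm:2}, the variety $X$ is dominantly bounded.
\end{proposition}

\begin{proof}
After increasing $L$, we may take it very ample. A bound $M$ for $Y\times\PP^{p+2}$ restricts to a bound for $Y$, so we may also assume that $d:=\dim Y\geq p+2$. Choose a very ample $A$ on $Y$ with $K_Y+A$ ample. Given a dominant $f$, let $V$ be the intersection of $d-p$ general members of $|A|$. Then $f|_V$ is a test map, and $V$ meets the indeterminacy locus of $f$ in codimension at least two. Hence
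\[
e(f):=f^*L\cdot A^{d-1}=(f|_V)^*L\cdot (A|_V)^{p-1}.
\]
In case (i), a single $V$ works for any countable set of maps, so $e$ is bounded on every sequence of maps. In case (ii), $K_V-A|_V$ is ample by adjunction and $(f|_V)^*L$ is effective, so $e(f)\leq\alpha K_V^p$, a number independent of the choice of $V$. In both cases $e(f)\leq c$ for some integer $c$ independent of $f$.

Let $\pi\colon Y\to\PP^d$ be a finite morphism with $\pi^*\OO(1)=A$, and write $f^*L=\OO(D)$ with $D$ effective. The divisor $\pi_*D$ has degree $e(f)$, and $\pi^*\pi_*D-D$ is effective. Therefore $f^*L\leq A^{\otimes c}$.
\end{proof}

Let $Y$ be a smooth projective variety. By a \emph{family} we mean a rational map $F\colon T\times Y\dashrightarrow X$, where $T$ is a smooth projective curve with a marked point $o$. The rational map $f_t:=F(t,\cdot)$ is defined for every $t\in T$, and the family is \emph{constant} if $f_t$ does not depend on $t$.

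\begin{lemma}\label{lem:basic}
Let $X$ be dominantly bounded.
\begin{enumerate}
\item If $\rho\colon X'\to X$ is a birational morphism of projective varieties, then $X'$ is dominantly bounded.
\item For fixed $T$, $Y$ and ample $L$, the degree of $F^*L$ on the generic fibre $T_{k(Y)}$ is bounded over all dominant $F\colon T\times Y\dashrightarrow X$.
\item $X$ is not uniruled.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), any line bundle $L'$ on $X'$ satisfies $L'\leq\rho^*L$ for sufficiently ample $L$, because $\rho_*(L'^{-1})\otimes L$ then has a non-zero section. For (2), restrict the inequality $F^*L\leq M$ to the generic fibre. For (3), suppose that $F\colon\PP^1\times Y\dashrightarrow X$ is dominant with $\dim Y=\dim X-1$. Then $F^*L$ has positive degree on the generic fibre, and the maps $(z,y)\mapsto F(z^m,y)$ contradict (2).
\end{proof}

\begin{lemma}\label{lem:family}
Let $X$ be dominantly bounded, let $Y$ be smooth and projective, and let $\Sigma$ be an infinite set of dominant rational maps $Y\dashrightarrow X$. Then there is a non-constant family $F$ with $f_o\in\Sigma$. If $\Sigma$ consists of morphisms, $F$ can be chosen regular along $\{o\}\times Y$.
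\end{lemma}

\begin{proof}
Embed $X$ in $\PP^N$ and let $M$ be a bound for $L=\OO(1)$. Multiplying the coordinates of $f\in\Sigma$ by a non-zero section of $M\otimes f^*L^{-1}$, we represent $f$ by $N+1$ sections of $M$. This gives infinitely many points in the projective space of lines in $\mathrm H^0(Y,M)^{N+1}$. Let $S$ be the smooth locus of a positive-dimensional component of their closure. The points coming from $\Sigma$ are dense in $S$, so the tautological rational map $\Phi\colon S\times Y\dashrightarrow\PP^N$ takes values in $X$.

Let $G\subset S\times Y\times X$ be the closed graph of $\Phi$, and let $B\subsetneq G$ be the part lying over the common zeros of the $N+1$ sections. After shrinking $S$, all fibres $B_s$ have dimension less than $\dim Y$. Every component of $G_s$ has dimension at least $\dim Y$, so $G_s$ is, as a set, the closed graph of $\Phi(s,\cdot)$. If $\Phi(s,\cdot)$ is a morphism, the proper birational map $G\to S\times Y$ is therefore bijective over $\{s\}\times Y$. By Zariski's main theorem, $\Phi$ is then regular along $\{s\}\times Y$.

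Now join two points of $S$ coming from $\Sigma$ by an irreducible curve. Take for $T$ its smooth projective model, for $o$ a point above one of the two points, and for $F$ the pull-back of $\Phi$.
\end{proof}

\section{From symmetric differentials to intermediate hyperbolicity}\label{section:positivity}

In this section we prove the positivity criterion by pulling back a single twisted differential.

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Put $\mathcal E=\bigwedge^p\Omega^1_X$, and let $L$ be ample on $X$. Apply the hypothesis to an ample $A$ on $\PP(\mathcal E^\vee)$ such that $A\otimes\pi^*L^{-1}$ is globally generated. We obtain $m\geq1$ such that $\OO(m)\otimes\pi^*L^{-1}$ has no base point outside $\pi^{-1}(\Delta)$.

Let $f\colon Y\dashrightarrow X$ be a test map with $K_Y$ ample. At a general point $y$, the map $f$ is an immersion and $f(y)\notin\Delta$. Hence some $\sigma\in\mathrm H^0(X,\Sym^m\mathcal E\otimes L^{-1})$ does not vanish on the line $\bigwedge^p df(T_yY)$. Its pull-back as a differential is a section of $K_Y^{\otimes m}\otimes f^*L^{-1}$ which does not vanish at $y$. Intersecting its divisor with $K_Y^{p-1}$ gives $f^*L\cdot K_Y^{p-1}\leq mK_Y^p$.
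\end{proof}

\section{Finiteness results for dominantly bounded varieties}\label{section:finiteness}

In this section $X$ is a dominantly bounded projective variety of dimension $n\geq1$; there is nothing to prove when $X$ is a point. Except in Proposition~\ref{prop:sur}, $Y$ is a smooth projective variety of the same dimension $n$. We put $K=k(Y)$ and denote by $\eta\in Y(K)$ the generic point.

\subsection{Families through a given dominant map}
The one substantial result that we quote is the following \cite{MM}; see also \cite[Theorem~II.5.8]{Kollar}.

\begin{theorem}[Miyaoka--Mori]\label{thm:MM}
Let $Z$ be a smooth projective variety, $L$ an ample line bundle on $Z$, and $C\subset Z$ an irreducible curve with $K_Z\cdot C<0$. Then every point of $C$ lies on a rational curve of $L$-degree at most $2\dim Z\cdot(L\cdot C)/(-K_Z\cdot C)$.
\end{theorem}

\begin{lemma}\label{lem:etale}
Assume that $X$ is smooth, and let $F\colon T\times Y\dashrightarrow X$ be a family with $f_o$ dominant. There is a dense open $U\subset Y$ such that $F$ is regular on $T\times U$ and $f_t|_U$ is \'etale for every $t\in T$. In particular, $F^*T_X\simeq \mathrm{pr}_U^*T_U$ on $T\times U$.
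\end{lemma}

\begin{proof}
The indeterminacy locus of $F$ has dimension at most $n-1$, so it does not dominate $Y$. Choose $U$ such that $F$ is regular on $T\times U$ and $f_o|_U$ is \'etale. For $y\in U$, the Jacobian $t\mapsto\det(df_t)_y$ is a section of $F^*K_X^{-1}$ on $T\times\{y\}$ which is non-zero at $o$. The degrees of $F^*K_X^{-1}$ and of $F^*L$ on $T\times\{y\}$ do not depend on $y$. If the first were positive, Theorem~\ref{thm:MM} would give rational curves of bounded degree through all points of $f_o(U)$, contradicting Lemma~\ref{lem:basic}(3). So this degree is zero, and the Jacobian vanishes nowhere.
\end{proof}

\begin{lemma}\label{lem:pointed}
Fix $(T,o)$ and a dominant map $f\colon Y\dashrightarrow X$. Only finitely many families $F\colon T\times Y\dashrightarrow X$ satisfy $f_o=f$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:basic}(1), we may replace $X$ by a resolution. The families in question are the $K$-morphisms $g\colon T_K\to X_K$ with $g(o)=f(\eta)$. They have bounded degree by Lemma~\ref{lem:basic}(2), so they are points of a $K$-scheme of finite type with tangent spaces $\mathrm H^0(T_K,g^*T_X(-o))$. These spaces vanish, since $g^*T_X$ is trivial by Lemma~\ref{lem:etale}. Thus each $g$ is an isolated point.
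\end{proof}

\subsection{Iteration and birational self-maps}\label{section:iteration}
Let $F$ be a family such that $f:=f_o$ is dominant, and regard $E:=k(X)$ as a subfield of $K$ by means of $f$. We also use the letter $t$ for a uniformizer of $T$ at $o$. The completed local ring of $T\times Y$ at the generic point of $\{o\}\times Y$ is then $K[[t]]$. We write
\[
R_t:=k(T\times Y)\subset K((t)).
\]
This field is generated by $K$ and $k(T)\subset k((t))$.

The homomorphism $F^*\colon E\to K[[t]]$ reduces modulo $t$ to the inclusion $E\subset K$. Since $K/E$ is finite and separable, Hensel's lemma extends it uniquely to a homomorphism
\[
\varphi_t\colon K\to K[[t]]
\]
which reduces to the identity. This is the pull-back by the formal map $f^{-1}\circ f_t$. The rule $\sum a_it^i\mapsto\sum\varphi_t(a_i)t^i$ extends $\varphi_t$ to an automorphism of $K[[t]]$, and of $K((t))$, which fixes $k((t))$. By construction $\varphi_t(E)\subset R_t$.

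\begin{lemma}\label{lem:iterate}
If $\varphi_t^m(E)\subset R_t$ for all $m\geq1$, then $F$ is constant.
\end{lemma}

\begin{proof}
Each $\varphi_t^m|_E$ is the pull-back by a family $F_m\colon T\times Y\dashrightarrow X$ with $F_m(o,\cdot)=f$. Two of these families coincide, by Lemma~\ref{lem:pointed}. Hence some $\varphi_t^m$ with $m\geq1$ is the identity on $E$, and so on $K$ by the uniqueness in Hensel's lemma. If $F$ is not constant, there are $r\geq1$ and a non-zero map $D\colon K\to K$ such that $\varphi_t(a)\equiv a+t^rD(a)$ modulo $t^{r+1}$ for all $a\in K$. Then $\varphi_t^m(a)\equiv a+mt^rD(a)$, which is a contradiction in characteristic zero.
\end{proof}

\begin{proposition}\label{prop:bir}
The group $\Bir(X)$ is finite.
\end{proposition}

\begin{proof}
Suppose not, and let $Y$ be a resolution of $X$. Lemma~\ref{lem:family} gives a non-constant family with $f_o$ birational, that is, with $E=K$. Now $\varphi_t$ maps $K$ into $R_t$ and fixes $k(T)$, so $\varphi_t(R_t)\subset R_t$. This contradicts Lemma~\ref{lem:iterate}.
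\end{proof}

\subsection{Commutation and surjective morphisms}
We keep the notation of Section~\ref{section:iteration}. In the next three lemmas, we assume that \emph{$X$ is normal and $F$ is regular along $\{o\}\times Y$}. As $Y$ is proper, $F$ is then regular on $T^\circ\times Y$ for some open neighbourhood $T^\circ$ of $o$. We first check that the singularities of $X$ play no role.

\begin{lemma}\label{lem:avoid}
There is a dense open $U\subset Y$ such that $F$ restricts to a morphism $T\times U\to X_{\rm reg}$ and $f_t|_U$ is \'etale for every $t\in T$.
\end{lemma}

\begin{proof}
Take a resolution of $X$ which is an isomorphism over $X_{\rm reg}$, and let $U$ be given by Lemma~\ref{lem:etale} for the lift of $F$. Then $F$ is regular on $T\times U$ and every $f_t$ is dominant. Shrink $U$ so that $f|_U\colon U\to X$ is \'etale. It suffices to prove that $W:=(F|_{T\times U})^{-1}(X\setminus X_{\rm reg})$ has dimension less than $n$, since we can then remove its image from $U$.

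For $L$ ample, the degree of $f_t^*L$ on a projective curve in $Y$ does not depend on $t\in T^\circ$. So these $f_t$ contract the same curves as $f$, and are therefore quasi-finite on $U$. As $X$ is normal, it follows that $\dim W_t\leq n-2$ for $t\in T^\circ$. For the finitely many other $t$, dominance gives $\dim W_t\leq n-1$. Thus $\dim W\leq n-1$.
\end{proof}

Let $s$ be a second variable, with corresponding $\varphi_s$ and $R_s\subset K((s))$. Both $\varphi_s$ and $\varphi_t$ act on $K[[s,t]]$ through the coefficients, fixing $s$ and $t$. They also act on its fraction field. We now come to the key point.

\begin{lemma}\label{lem:commute}
The automorphisms $\varphi_s$ and $\varphi_t$ commute.
\end{lemma}

\begin{proof}
View $t$ as a formal arc in $T$ centred at $o$, and let $y_t\in Y(K[[t]])$ be the point defined by $\varphi_t\colon K\to K[[t]]$. It is the only point which reduces to $\eta$ and satisfies $f(y_t)=F(t,\eta)$. The fibre product
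\[
\{(\tau,y)\in T_K\times Y_K \mid F(\tau,\eta)=f(y)\}
\]
is \'etale over $T_K$ at $(o,\eta)$, and $(t,y_t)$ is its formal branch there. Let $\Gamma$ be the normalization of its component through $(o,\eta)$, with projections $q\colon\Gamma\to T_K$ and $h\colon\Gamma\to Y_K$. This is a smooth projective curve with a $K$-point, so $\mathrm H^0(\Gamma,\OO_\Gamma)=K$.

The morphism $\gamma:=F(q(\cdot),\eta)=f\circ h$ can be deformed in two ways:
\begin{align*}
a&\colon U_K\to\underline{\Hom}(\Gamma,X_K), & a(z)&=F(q(\cdot),z),\\
b&\colon T^\circ_K\to\underline{\Hom}(\Gamma,X_K), & b(\tau)&=F(\tau,h(\cdot)).
\end{align*}
We have $a(\eta)=b(o)=\gamma$. By Lemma~\ref{lem:avoid}, the image of $\gamma$ lies in the smooth locus, and the differential of $F$ along $U$ is an isomorphism $\OO_\Gamma\otimes_K T_\eta U_K\to\gamma^*T_X$. On global sections, this isomorphism is the tangent map of $a$ at $\eta$. A morphism with smooth source and bijective tangent map at a rational point induces an isomorphism of completed local rings there. Hence $b(s)=a(z)$ for some $z\in U(K[[s]])$ reducing to $\eta$.

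Evaluating this equality on the branch $(t,y_t)$ of $\Gamma$, we get $F(s,y_t)=F(t,z)$ in $X(K[[s,t]])$. Modulo $t$ this reads $F(s,\eta)=f(z)$, so $z=y_s$. Therefore
\[
F(s,y_t)=F(t,y_s).
\]
Pulling back $u\in E$ by both sides gives $\varphi_t\varphi_s(u)=\varphi_s\varphi_t(u)$. By the uniqueness in Hensel's lemma, the two composites agree on $K$, and hence on $K[[s,t]]$.
\end{proof}

\begin{lemma}\label{lem:rational}
We have $\varphi_t^m(E)\subset R_t$ for all $m\geq1$.
\end{lemma}

\begin{proof}
We form composita in the fraction field of $K[[s,t]]$. Comparing coefficients shows that $K((s))$ and $K((t))$ are linearly disjoint over $K$. By transitivity of linear disjointness, $K((s))R_t$ and $R_sK((t))$ are linearly disjoint over $R_sR_t$. In particular,
\begin{equation}\label{eq:intersection}
K((s))R_t\cap R_sK((t))=R_sR_t=k(T\times T\times Y).
\end{equation}

The lemma holds for $m=1$. Assume it for $m$, and let $u\in E$. By Lemma~\ref{lem:commute},
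\[
w:=\varphi_s(\varphi_t^m(u))=\varphi_t^m(\varphi_s(u)).
\]
The first expression lies in $\varphi_s(R_t)\subset K((s))R_t$, and the second lies in $\varphi_t^m(R_s)\subset R_sK((t))$. By \eqref{eq:intersection}, $w$ is a rational function on $T\times T\times Y$. It also belongs to $K[[s,t]]$, the completion of the local ring at the generic point of $\{(o,o)\}\times Y$. By faithful flatness, it belongs to that local ring. We may thus restrict $w$ to the diagonal $s=t$, and we obtain $\varphi_t^{m+1}(u)\in R_t$.
\end{proof}

\begin{proposition}\label{prop:sur}
The set $\Sur(Y,X)$ is finite for every projective variety $Y$.
\end{proposition}

\begin{proof}
We may replace $Y$ by a resolution. Surjective morphisms from $Y$ then lift to the normalization of $X$, so by Lemma~\ref{lem:basic}(1) we may assume that $X$ is normal. If $\Sur(Y,X)$ is infinite, Lemma~\ref{lem:family} gives a non-constant family $F$, regular along $\{o\}\times Y$, with $f_o$ surjective. These properties persist when $Y$ is cut down to dimension $n$ by general hyperplanes. But then $F$ is constant by Lemmas~\ref{lem:rational} and~\ref{lem:iterate}, a contradiction.
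\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
The variety $X$ is dominantly bounded by Proposition~\ref{prop:bounded}, so Propositions~\ref{prop:bir} and~\ref{prop:sur} apply.
\end{proof}

\end{document}
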